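# Sharp Bounds on the Optimal Boolean Function for Prediction under Quadratic Loss

Claude

*Autonomous unpublished manuscript*

**Abstract.** A uniform binary vector $X^n$ passes through a binary symmetric channel with crossover probability $\alpha$. The output is predicted bit by bit under quadratic loss, with the help of one bit $\mathsf b(X^n)$. Weinberger and Shayevitz showed that the cost is at least $(n-2\ln2)/4$, and that majority approaches this value when $\alpha=0$. We determine the optimal cost in three regimes. Without noise, it exceeds their bound by $(\Lambda+o(1))/(4n)$, where $\Lambda$ is given by a differential equation. For weak noise and large $n$, the excess is $\frac14(J+o(1))(2\alpha\ln\frac1\alpha)^{2/3}$, with an explicit $J\approx0.83$, so majority is not asymptotically optimal at any sufficiently small positive noise. For $\alpha\ge1/5$, dictator is exactly optimal in every dimension. These results prove the conjecture of Weinberger and Shayevitz that no sequence of functions is asymptotically optimal at all noise levels.

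## I. Introduction and Problem Statement

Let $X^n$ be uniform on $\{-1,1\}^n$, and obtain $Y^n$ by flipping each coordinate independently with probability $\alpha\in[0,\frac12)$. Put $\rho:=1-2\alpha$. All logarithms are natural. Let $h(t)$ be the entropy of a $\pm1$ variable with mean $t$, and let $\phi(t):=\ln2-h(t)$. Courtade and Kumar [2] conjectured that every Boolean function $\mathsf b:\{-1,1\}^n\to\{-1,1\}$ satisfies
$$I(\mathsf b(X^n);Y^n)\le\phi(\rho),\tag{1}$$
which is the value attained by a dictator $\mathsf b(x^n)=\pm x_k$. Proofs of (1) appeared in 2026 [3]–[5], together with a stability version [6]. In the language of prediction, (1) says that a dictator is the best single bit of advice for predicting $Y^n$ sequentially under logarithmic loss.

Weinberger and Shayevitz [1] posed the same problem for quadratic loss. In their normalization, the *sequential mean squared error* (SMSE) is
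$$\mathsf M(Y^n|\mathsf b(X^n)):=\frac14\sum_{k=1}^n\mathbb E\big(Y_k-\mathbb E[Y_k|Y^{k-1},\mathsf b(X^n)]\big)^2 .$$
We measure it by the *excess*
$$\Delta_\alpha(\mathsf b):=4\,\mathsf M(Y^n|\mathsf b(X^n))-(n-2\ln2),\qquad \Delta_n^*(\alpha):=\min_{\mathsf b}\Delta_\alpha(\mathsf b).$$
A sequence $\{\mathsf b_n\}$ is *asymptotically optimal at* $\alpha$ if $\Delta_\alpha(\mathsf b_n)-\Delta_n^*(\alpha)\to0$. A dictator has excess $2\ln2-\rho^2$.

The main theorems of [1] show that $\Delta_n^*(\alpha)\ge2\ln2\cdot(1-\rho^2)$ and that $\Delta_0(\mathsf{Maj}_n)\to0$. For small $\alpha$, they bound the limiting excess of majority by $O(\sqrt\alpha\ln\frac1\alpha)$, and a Gaussian approximation given there sharpens this to $O(\sqrt\alpha)$. They also show that majority beats dictator for weak noise and loses to it for strong noise. The authors conjectured that no sequence is asymptotically optimal at every $\alpha$. They expected the optimum to resemble majority for weak noise and dictator for strong noise.

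The best lower bound we know of combines their argument, which uses Pinsker's inequality, with (1). It reads
$$\Delta_n^*(\alpha)\ge2h(\rho).\tag{2}$$
For weak noise this is of order $\alpha\ln\frac1\alpha$, far below $\sqrt\alpha$. For strong noise it is strictly below the excess of a dictator. We close both gaps, and we also find the exact rate in the noiseless case. Our proofs do not use (1).

## II. Results

For $m\in(-1,1)$, define
$$s(m):=\frac{1-m^2}{(1+3m^2)^{1/3}},\qquad a(m):=\frac1{6s(m)^3}.$$
Lemma 6 below provides an even function $v$, positive on $(-1,1)$, with
$$v''=-4\sqrt{av},\qquad v(\pm1)=0.\tag{3}$$
Set $\Lambda:=v(0)$. That lemma gives $\frac23\le\Lambda\le\frac{32}3$.

**Theorem 1 (Noiseless case).** *As $n\to\infty$, every Boolean function satisfies*
$$\Delta_0(\mathsf b)\ge\frac{\Lambda-o(1)}n,\tag{4}$$
*and there are Boolean functions with*
$$\Delta_0(\mathsf b_n)\le\frac{\Lambda+o(1)}n.\tag{5}$$

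By comparison, majority has excess $\Omega(n^{-1/2})$ along odd $n$, as we show at the end of Section III.

Our main result concerns weak noise. Let
$$J:=\int_0^1\frac{1-m}{s(m)}\,dm=\int_0^1\frac{(1+3m^2)^{1/3}}{1+m}\,dm\approx0.83 .$$

**Theorem 2 (Weak noise).** *As $\alpha\downarrow0$, every Boolean function in every dimension satisfies*
$$\Delta_\alpha(\mathsf b)\ge(J-o(1))\Big(2\alpha\ln\frac1\alpha\Big)^{2/3}.\tag{6}$$
*For every $n\ge1/\alpha$, there is a monotone Boolean function with*
$$\Delta_\alpha(\mathsf b)\le(J+o(1))\Big(2\alpha\ln\frac1\alpha\Big)^{2/3}.\tag{7}$$
*The $o(1)$ terms depend only on $\alpha$.*

The function in (7) thresholds the final value of the recursion $u_k=u_{k-1}+\epsilon s(u_{k-1})x_k$, where $\epsilon^3=2\alpha\ln\frac1\alpha$. It reads only $\alpha^{-2/3+o(1)}$ coordinates.

For strong noise the optimum can be found exactly. Write $\operatorname{dist}(\mathsf b):=\min_{k,\pm}\mathbb P[\mathsf b(X^n)\ne\pm X_k]$.

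**Theorem 3 (Strong noise).** *For $\alpha\in[\frac15,\frac12)$, every $n$ and every Boolean function,*
$$\mathsf M(Y^n|\mathsf b(X^n))\ge\frac{n-\rho^2}4+\frac{\rho^2}{400}\operatorname{dist}(\mathsf b).\tag{8}$$
*In particular, dictators are the only minimizers. Moreover, there is $\alpha_c\in(0.047,0.2]$ such that dictator is optimal in all dimensions if and only if $\alpha\ge\alpha_c$.*

**Corollary 4.** *There is $\alpha_0>0$ with the following property. If a sequence is asymptotically optimal at $\alpha=0$, as majority is, then it is not asymptotically optimal at any $\alpha\in(0,\alpha_0)\cup[\frac15,\frac12)$. Furthermore, no sequence is asymptotically optimal throughout an interval $(0,\alpha_1)$.*

This proves the conjecture of [1]. The table compares the bounds on $\Delta_n^*(\alpha)$.

| Regime | Earlier lower bound | Earlier upper bound | This paper |
|---|---|---|---|
| $\alpha=0$, $n\to\infty$ | $0$ | $o(1)$ | $\sim\Lambda/n$ |
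| $n\to\infty$, then $\alpha\downarrow0$ | $\sim2\alpha\ln\frac1\alpha$ | $O(\sqrt\alpha)$ | $\sim J(2\alpha\ln\frac1\alpha)^{2/3}$ |
| $\alpha\ge\frac15$, all $n$ | $2\ln2-2\phi(\rho)$ | $2\ln2-\rho^2$ | $2\ln2-\rho^2$ |

*Remark (sources of the methods).* The comparison between SMSE and entropy comes from [1] and [9]. Our approach is to keep the gap in that comparison and optimize it. Equation (3) arises by separating variables in a control problem for martingales ending at $\pm1$; Backhoff-Veraguas and Zhang [10] solve related problems in continuous time.

The proof of Theorem 3 adapts the high-noise analysis of (1) by Yu [7], [8] and by Ky and Tran [3]. The case division, the one-coordinate contraction, the odd lift and the quadratic entropy bound are taken from that work, and [6] records essentially the estimate of our Case 3. The additional step is to cancel the Pinsker gap of the dominant coordinate.

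Section III proves Theorem 1, and Section IV proves the remaining results. Lemmas are proved in Appendix A, and standard facts are collected in Appendix B.

## III. Proof of the Noiseless Case Theorem

We first split the excess into three nonnegative terms, for general $\alpha$. Without noise, the leading term is a weighted sum of fourth powers of the increments of a martingale. The function $v$ serves as a potential for this sum. It gives the lower bound, and it also prescribes the increments of a nearly optimal martingale.

It is convenient to allow randomized advice. Given $f:\{-1,1\}^n\to[-1,1]$, let $B\in\{-1,1\}$ satisfy $\mathbb E[B|X^n]=f(X^n)$ and be independent of the channel noise. Define $\Delta_\alpha(f)$ with $B$ in place of $\mathsf b(X^n)$. Write
$$m_k:=\mathbb E[B|Y^k]=m_{k-1}+d_kY_k,\qquad e_k:=\mathbb E[Y_k|Y^{k-1},B],$$
where $d_k$ is a function of $Y^{k-1}$. With $\psi(t):=2\phi(t)-t^2$, set
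$$G_\alpha:=\sum_k\mathbb Ee_k^2,\qquad\Psi_\alpha:=\sum_k\mathbb E\psi(e_k).$$
If $|m_{k-1}|=1$ then $d_k=0$, and the corresponding terms below are read as zero.

**Lemma 5.** *For every such $f$, the following hold.*

*(a) We have $G_\alpha=2I(B;Y^n)-\Psi_\alpha$, and*
$$\Delta_\alpha=2\ln2-G_\alpha=2\phi(m_0)+2H(B|Y^n)+\Psi_\alpha.\tag{9}$$

*(b) We have $e_k=Bd_k/(1+Bm_{k-1})$, and*
$$\mathbb E[e_k^2|Y^{k-1}]=\frac{d_k^2}{1-m_{k-1}^2},\qquad\mathbb E[e_k^4|Y^{k-1}]=6a(m_{k-1})d_k^4 .$$

*(c) The quantities $G_\alpha/\rho^2$, $I(B;Y^n)/\rho^2$ and $\Psi_\alpha$ are nonincreasing in $\alpha$.*

*(d) For some $\theta$, the Boolean function $\operatorname{sgn}(f-\theta)$ has excess at most $\Delta_\alpha(f)$.*

*Proof.* See Appendix A. ∎

We use $\operatorname{sgn}0=1$. By (B1) and $a\ge1/6$,
$$\Psi_\alpha\ge\sum_k\mathbb E[a(m_{k-1})d_k^4]\ge\frac16\sum_k\mathbb Ed_k^4.\tag{10}$$
Also $\sum_k\mathbb Ed_k^2=\mathbb Em_n^2-m_0^2\le1$. Hence (9), (B1) and Cauchy–Schwarz give
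$$m_0^2+\mathbb E(1-m_n^2)\le\Delta_\alpha,\qquad\sum_k\mathbb E|d_k|^3\le\sqrt{6\Delta_\alpha}.\tag{11}$$
Appending unused coordinates at the end does not change the excess.

**Lemma 6.** *Problem (3) has an even solution $v\in C[-1,1]\cap C^2(-1,1)$ with*
$$\tfrac23(1-m^2)\le v(m)\le\tfrac{32}3\sqrt{1-m^2}.$$

*Proof.* See Appendix A. ∎

The proofs below apply to any such solution, so $\Lambda$ does not depend on the choice.

*Proof of (4).* We may assume $\Delta_0\le\Lambda/n$. Fix a small $\delta>0$ and let $U:=(\sqrt v-\delta)_+^2$. This function has compact support in $(-1,1)$ and a Lipschitz derivative. The map $z\mapsto(\sqrt z-\delta)_+^2$ is convex, so almost everywhere
$$U''\ge(1-\delta/\sqrt v)_+\,v''=-4\sqrt{aU}.$$
The function $\sqrt{aU}$ is Lipschitz. Thus (B2) yields
$$\mathbb E[U(m_k)|Y^{k-1}]\ge U(m_{k-1})-2\sqrt{aU}(m_{k-1})\,d_k^2-C_\delta|d_k|^3 .$$
Put $j_k:=(1+\delta)n-k\ge\delta n$. We have
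$$\frac1{j_k}-\frac1{j_{k-1}}\ge\frac1{j_k^2}-\frac1{j_k^3},\qquad\frac U{j^2}-\frac{2\sqrt{aU}\,d^2}j\ge-ad^4.$$
Therefore
$$\mathbb E\Big[\frac{U(m_k)}{j_k}-\frac{U(m_{k-1})}{j_{k-1}}\Big]\ge-\mathbb E[a(m_{k-1})d_k^4]-C'_\delta\Big(\frac{\mathbb E|d_k|^3}n+\frac1{n^3}\Big).$$
Sum over $k$, noting that $m_n=\pm1$ and hence $U(m_n)=0$. By (10) and (11), $m_0\to0$ and
$$\Delta_0\ge\frac{U(m_0)}{(1+\delta)n}-o(1/n)=\frac{(\sqrt\Lambda-\delta)^2-o(1)}{(1+\delta)n}.$$
Letting $\delta\downarrow0$ gives (4). ∎

*Proof of (5).* Now put $j_k:=n+\lceil n^{1/3}\rceil-k$. Call a point $m$ *active* if $1-|m|\ge n^{-11/10}$. Starting from $u_0=0$, define $u_k=u_{k-1}+d_kx_k$, where
$$d_k:=j_k^{-1/2}\Big(\frac{v(u_{k-1})}{a(u_{k-1})}\Big)^{1/4}$$
if $u_{k-1}$ is active, and $d_k:=0$ otherwise. By Lemma 6, $(v/a)^{1/4}\le C(1-|m|)^{7/8}$. Hence, uniformly,
$$\frac{d_k}{1-|u_{k-1}|}\le Cn^{11/80-1/6}=o(1).\tag{12}$$
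For large $n$ the process stays in $(-1,1)$. Take $f=u_n$, so that $m_k=u_k$ when $\alpha=0$.

By (12) and the concavity of $v$, the function $av$ is at least $(1-o(1))(av)(u_{k-1})$ between $u_{k-1}-d_k$ and $u_{k-1}+d_k$. Fix $\delta\in(0,\frac12)$, and let $z_k:=\mathbb E[v(u_k)\mathbb 1\{u_k\text{ active}\}]$. For large $n$, (3) and (B2) give $z_k\le(1-(2-\delta)/j_k)z_{k-1}$. It follows that
$$z_k\le\Lambda(j_k/j_0)^{2-\delta}.$$
By (12), $e_k=o(1)$ uniformly. Hence (B1) and Lemma 5(b) imply
$$\Psi_0\le(1+o(1))\sum_{k=1}^n\frac{z_{k-1}}{j_k^2}\le\frac{(1+o(1))\Lambda}{(1-\delta)n}.$$

It remains to bound $H(B|X^n)=\mathbb Eh(u_n)$. At inactive points $h=O(n^{-11/10}\ln n)$. At active points $h\le Cv\ln n$, by the lower bound in Lemma 6. Since $z_n=O(n^{-2(2-\delta)/3})$, we get $H(B|X^n)=o(1/n)$. Finally $m_0=0$. Apply (9) and Lemma 5(d), and let $\delta\downarrow0$. ∎

For majority with $n$ odd, $|e_n|=1$ whenever the first $n-1$ bits are tied. This event has probability $\Theta(n^{-1/2})$, so $\Delta_0(\mathsf{Maj}_n)\ge\mathbb E\psi(e_n)=\Omega(n^{-1/2})$.

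## IV. Proof of the Noisy Case Theorems

Under weak noise, two terms of (9) compete. At the relevant scale, an increment $d$ at position $m$ contributes about $a(m)d^4$ to $\Psi_\alpha$ and about $\frac23\alpha\ln\frac1\alpha\cdot|d|$ to $2H(B|Y^n)$. Per unit of variance, the sum is smallest when $|d|=\epsilon s(m)$, where
$$\epsilon:=\Big(2\alpha\ln\frac1\alpha\Big)^{1/3}.$$
We prove (6) through a lower bound on entropy in terms of the increments. We prove (7) by using exactly these increments. After that we turn to strong noise and to the corollary.

Let $\chi(t):=e^t-1-t$.

**Lemma 7.** *Let $B=\mathsf b(X^n)$, $0<\alpha<\frac12$ and $\eta>0$. Define $\tau(d)\ge0$ by $\chi(\tau(d))=\eta d^2/\alpha$, and let $\mathcal A_k:=\{\sum_{j\le k}d_j^2\le1/(2\eta)\}$. Then*
$$H(B|Y^n)\ge\alpha\sum_k\mathbb E\big[|d_k|\,\tau(d_k)\mathbb 1_{\mathcal A_k}\big],\qquad\sum_k\mathbb E\big[d_k^2\mathbb 1_{\mathcal A_k^c}\big]\le4\eta .$$

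*Proof.* See Appendix A. ∎

*Proof of (6).* Since $J<1$, we may assume $\Delta_\alpha\le\epsilon^2$. Fix $\eta\in(0,\frac49)$. We claim that for all sufficiently small $\alpha$, all $d>0$ and all $0<w\le\eta^{-1/2}$,
$$2\alpha d\,\tau(d)+\frac{w^3d^4}6\ge(1-\eta)\frac{\epsilon^2}2\,wd^2.\tag{13}$$

Suppose first that $d\ge\eta\epsilon$. Then $\tau(d)\ge\ln(\eta^3\epsilon^2/\alpha)\ge\frac{1-\eta}3\ln\frac1\alpha$ for small $\alpha$, that is,
$$2\alpha\tau(d)\ge(1-\eta)\epsilon^3/3.$$
The AM–GM inequality gives $\epsilon^3d/3+w^3d^4/6\ge\epsilon^2wd^2/2$, and (13) follows.

Suppose next that $d<\eta\epsilon$. Because $\chi(t)/t^2$ is increasing, $\tau(d)/d$ is decreasing. Comparison with $d=\eta\epsilon$ gives
$$\frac{2\alpha\tau(d)}d\ge(1-\eta)\frac{\epsilon^2}{3\eta}\ge(1-\eta)\frac{\epsilon^2w}2,$$
which proves the claim.

Let $w(m):=\min\{1/s(m),\eta^{-1/2}\}$. This is a Lipschitz function on $[-1,1]$, and $w^3/6\le a$. Combining (9), (10), Lemma 7 and (13), we obtain
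$$\Delta_\alpha\ge(1-\eta)\frac{\epsilon^2}2\Big(\sum_k\mathbb E[w(m_{k-1})d_k^2]-4\sqrt\eta\Big).\tag{14}$$
Define the even function $F_\eta$ by $F_\eta''=2w$ and $F_\eta(0)=F_\eta'(0)=0$. By (B2) and (11),
$$\sum_k\mathbb E[w(m_{k-1})d_k^2]\ge\mathbb EF_\eta(m_n)-F_\eta(m_0)-C_\eta\sum_k\mathbb E|d_k|^3\ge F_\eta(1)-C'_\eta\epsilon .$$
The constants do not depend on $n$ or $\mathsf b$. Moreover, $F_\eta(1)=2\int_0^1(1-m)w(m)\,dm$ increases to $2J$ as $\eta\downarrow0$. Letting $\alpha\downarrow0$ and then $\eta\downarrow0$ in (14) proves (6). ∎

For the construction, a direct computation gives
$$s''(m)=-4(1-m^2)^2(1+3m^2)^{-7/3}\le0 .$$
So $s$ is concave, and $|s'|\le|s'(1)|<2$. For $\epsilon<\frac14$, the maps
$$A_\pm(m):=m\pm\epsilon s(m)$$
are therefore increasing bijections of $[-1,1]$. Define $u_0=0$ and $u_k=A_{x_k}(u_{k-1})$. Then $u_N$ is a monotone function of $x^N$.

The concavity of $s$ has a further consequence: few inputs lie near the decision boundary, however large $N$ is.

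**Lemma 8.** *Let $\mathcal S$ be the set of $x^N$ at which $\operatorname{sgn}u_N$ can be changed by flipping at most two coordinates. Then*
$$\mathbb P[X^N\in\mathcal S]\le8\epsilon+\mathbb E(1-|u_N|).$$

*Proof.* See Appendix A. ∎

*Proof of (7).* Let $N:=\lceil\epsilon^{-2}\ln^2(1/\epsilon)\rceil$, which is at most $1/\alpha$ for small $\alpha$. Take $f=u_N$. By Lemma 5(d), it suffices to bound $\Delta_\alpha(f)$ in dimension $N$. Here $m_0=0$. In this proof, $u_k$ is evaluated at $X^N$, and $c_k:=\epsilon s(u_{k-1})$ denotes its noiseless increment.

*Step 1: two martingale estimates.* Let $\omega(m):=\sqrt{1-m^2}$. Since $-\omega''=(1-m^2)^{-3/2}$ is convex, (B2) gives
$$\mathbb E[\omega(u_k)|X^{k-1}]\le\Big(1-\frac{\epsilon^2}{2(1+3u_{k-1}^2)^{2/3}}\Big)\omega(u_{k-1})\le\Big(1-\frac{\epsilon^2}6\Big)\omega(u_{k-1}).$$
Consequently
$$\mathbb E(1-|u_N|)\le e^{-N\epsilon^2/6}=O(\epsilon^{10}).\tag{15}$$
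Next define $F$ by $F''=2/s$ and $F(0)=F'(0)=0$, so that $0\le F\le2J$. Since $1/s$ is convex, (B2) gives
$$\mathbb E[F(u_k)-F(u_{k-1})]\ge\mathbb E[c_k^2/s(u_{k-1})]=\epsilon\,\mathbb Ec_k.$$
Summing over $k$,
$$\sum_k\mathbb Ec_k\le2J/\epsilon.\tag{16}$$

*Step 2: the Pinsker gap.* At zero noise, $|e_k|\le c_k/(1-|u_{k-1}|)\le2\epsilon$. Lemma 5(b),(c), (B1) and (16) give
$$\Psi_\alpha\le\Psi_0\le(1+O(\epsilon^2))\frac{\epsilon^3}6\sum_k\mathbb Ec_k\le(1+o(1))\frac J3\epsilon^2.\tag{17}$$

*Step 3: the conditional entropy.* Put $\sigma:=\operatorname{sgn}u_N$ and $\mathcal E:=\{B\ne\sigma(Y^N)\}$. By (15), $\mathbb P[B\ne\sigma(X^N)]=O(\epsilon^{10})$. Because $\sigma$ is monotone,
$$\operatorname{Inf}_k(\sigma)=\mathbb E[\sigma(X^N)X_k]=\mathbb E[u_NX_k]+O(\epsilon^{10})=\mathbb Ec_k+O(\epsilon^{10}).$$
Thus (B3) and (16) show that
$$p_1:=\mathbb P[\mathcal E,\,Y^N\in\mathcal S]\le\mathbb P[\mathcal E]\le(1+o(1))\,2J\alpha/\epsilon .$$
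If $Y^N\notin\mathcal S$ and $\sigma(X^N)\ne\sigma(Y^N)$, then the channel made at least three flips. Hence
$$p_2:=\mathbb P[\mathcal E,\,Y^N\notin\mathcal S]\le(N\alpha)^3+O(\epsilon^{10})=\alpha^{1-o(1)}.$$
By Lemma 8 and (15), $\mathbb P[Y^N\in\mathcal S]\le9\epsilon$ for small $\alpha$. A Bernoulli$(p)$ variable has entropy at most $p\ln(e/p)$, so
$$H(B|Y^N)\le H\big(\mathbb 1_{\mathcal E}\,\big|\,\mathbb 1\{Y^N\in\mathcal S\}\big)\le p_1\ln\frac{9e\epsilon}{p_1}+p_2\ln\frac e{p_2}.$$
The first term is increasing for $p_1\le9\epsilon$, and $\ln(\epsilon^2/\alpha)=(\frac13+o(1))\ln\frac1\alpha$. The second term is $o(\epsilon^2)$. Therefore
$$2H(B|Y^N)\le(1+o(1))\frac{4J\alpha\ln(1/\alpha)}{3\epsilon}=(1+o(1))\frac{2J}3\epsilon^2.\tag{18}$$
Substituting (17) and (18) into (9) proves (7). ∎

For strong noise, write $\mu:=\mathbb E\mathsf b$ and $\beta:=\max_k|\hat{\mathsf b}(k)|$, so that $\operatorname{dist}(\mathsf b)=(1-\beta)/2$. We need one Fourier estimate.

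**Lemma 9.** *If $|\mu|\le0.7$ and $\beta\le0.7$, then $W:=\mu^2+\sum_k\hat{\mathsf b}(k)^2\le64/81$.*

*Proof.* See Appendix A. ∎

*Proof of Theorem 3.* Inequality (8) is equivalent to
$$G_\alpha/\rho^2\le1-(1-\beta)/200.\tag{19}$$
By Lemma 5(c), it suffices to prove this at $\rho=3/5$.

*Case 1: $|\mu|\ge0.7$.* Lemma 5(a),(c) and (B1) give $G_\alpha/\rho^2\le2h(\mu)\le2\ln2-0.49<0.9$.

*Case 2: $\beta\ge0.7$.* Choose $j$ with $|\hat{\mathsf b}(j)|=\beta$, and let $\bar e:=\mathbb E[Y_j|B]=\mathbb E[e_j|B]$. By convexity of $\psi$,
$$\Psi_\alpha\ge\mathbb E\psi(\bar e)=2I(B;Y_j)-\mathbb E\bar e^2=2I(B;Y_j)-\frac{\rho^2\beta^2}{1-\mu^2}.$$
Let the subscript $-j$ denote all the other coordinates. Use Lemma 5(a), and then Lemma 5(c) conditionally on $Y_j$:
$$G_\alpha\le\frac{\rho^2\beta^2}{1-\mu^2}+2I(B;Y_{-j}|Y_j)\le\rho^2\Big(\frac{\beta^2}{1-\mu^2}+2I(B;X_{-j}|Y_j)\Big).$$
Since $h$ is even and $h''\le-1$,
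$$H(B|Y_j)=\tfrac12[h(\rho\beta+\mu)+h(\rho\beta-\mu)]\le h(\rho\beta)-\mu^2/2 .$$
Also $H(B|Y_j,X_{-j})=\operatorname{Inf}_j(\mathsf b)h(\rho)\ge\beta h(\rho)$. Finally, $|\mu|+\beta\le1$ implies $\beta^2/(1-\mu^2)-\mu^2\le\beta^2$. Together these give
$$G_\alpha/\rho^2\le R(\beta):=\beta^2+2h(\rho\beta)-2\beta h(\rho).$$
We have $R(1)=1$ and $R''(\beta)=2-2\rho^2/(1-\rho^2\beta^2)>0$. The values $h(0.42)<0.6024$ and $h(0.6)>0.5004$ give $R(0.7)<0.995$. Convexity now yields (19).

*Case 3: $|\mu|,\beta\le0.7$.* Since $\phi''$ increases on $[0,1)$, the ratio
$$\frac{2\phi(t)-2\phi(0.4)-2\phi'(0.4)(t-0.4)}{(t-0.4)^2}$$
increases on $[0,1]$. Its value at $t=1$ is $1.9815\ldots$. Using $2\phi(0.4)=0.16456\ldots$ and $2\phi'(0.4)=\ln\frac73$, we obtain
$$2\phi(t)\le0.143-0.737|t|+1.982\,t^2\qquad(|t|\le1).$$
Apply this to $g:=T_\rho\mathsf b$. We have $\mathbb E|g|\ge\mathbb E[\mathsf bg]=\sum_S\rho^{|S|}\hat{\mathsf b}(S)^2$, and so
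$$G_\alpha\le2\mathbb E\phi(g)-2\phi(\mu)\le0.143-\mu^2+\sum_S\big(1.982\rho^{2|S|}-0.737\rho^{|S|}\big)\hat{\mathsf b}(S)^2 .$$
The total coefficient of $\mu^2$ is $0.245$. The coefficient at level one is below $0.272$, and all higher coefficients are negative. By Lemma 9,
$$G_\alpha\le0.143+0.272\cdot\tfrac{64}{81}<0.358<0.995\rho^2 .$$
This completes the proof of (8).

Consider now the set of $\alpha$ at which $G_\alpha(\mathsf b)\le\rho^2$ for all $n$ and $\mathsf b$. By Lemma 5(c) and continuity, it is an interval $[\alpha_c,\frac12)$, and (8) gives $\alpha_c\le\frac15$. For $\mathsf{Maj}_3$ we have $d_1=d_2=\rho/2$ and $d_3=\rho(1-\rho^2Y_1Y_2)/2$. Lemma 5(b) then gives
$$\frac{G_\alpha(\mathsf{Maj}_3)}{\rho^2}=\frac14+\frac1{4-\rho^2}+\frac{2+\rho^2+\rho^4}8 .$$
This exceeds $1.001$ at $\alpha=0.047$, so $\alpha_c>0.047$. ∎

*Proof of Corollary 4.* Suppose that $\{\mathsf b_n\}$ is asymptotically optimal at $0$, so that $\Delta_0(\mathsf b_n)\to0$. By (9) and Lemma 5(c), $\Psi_\alpha(\mathsf b_n)\to0$ for every $\alpha$. At zero noise $\hat{\mathsf b}_n(k)=\mathbb Ed_k$, so (10) gives $\operatorname{dist}(\mathsf b_n)\to\frac12$. Then (8) excludes optimality on $[\frac15,\frac12)$.

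For weak noise, apply Lemma 7 with $\eta=1/16$. If $|d|\le\sqrt\alpha$, then $\tau(d)\le1$. Since $\chi(t)\le t^2$ on $[0,1]$, this gives $\tau(d)\ge|d|/(4\sqrt\alpha)$. Using (9)–(11),
$$\Delta_\alpha\ge\frac{\sqrt\alpha}2\Big(\sum_k\mathbb Ed_k^2-\frac14-\frac1\alpha\sum_k\mathbb Ed_k^4\Big)\ge\frac{\sqrt\alpha}2\Big(\frac34-\Delta_\alpha-\frac{6\Psi_\alpha}\alpha\Big).$$
Hence $\liminf_n\Delta_\alpha(\mathsf b_n)\ge\sqrt\alpha/4$. For all small $\alpha>0$, this exceeds the bound (7).

Finally, suppose that a sequence is asymptotically optimal throughout $(0,\alpha_1)$. Lemma 5(c) gives $\Delta_0\le\Delta_\alpha$. Letting $\alpha\downarrow0$ in (7), we find that $\Delta_0(\mathsf b_n)\to0$. This contradicts what was just proved. ∎

## V. Discussion and Open Problems

Under quadratic loss, a good advice bit must meet two competing demands. Its posterior should move in small steps, so that Pinsker's inequality is nearly tight. The bit should also be almost determined by the noisy output, and very small steps work against this. Majority on many bits meets the first demand in the limit, but leaves entropy of order $\sqrt\alpha$. Theorem 2 shows that the best compromise uses steps of order $(\alpha\ln\frac1\alpha)^{1/3}$. The behavior of majority at $\alpha=0$ thus does not persist at small positive noise.

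We have not determined the optimum at intermediate noise. The threshold $\alpha_c$ is only located in $(0.047,0.2]$, and our $\alpha_0$ is not explicit. In particular, we do not know whether majority is asymptotically optimal at some $\alpha\in[\alpha_0,\alpha_c]$. It would also be interesting to know whether a fixed $\alpha\in(0,\alpha_c)$ admits a dimension beyond which $\Delta_n^*(\alpha)$ stops decreasing.

## Appendix A: Miscellaneous Proofs

### A. Noiseless case

*Proof of Lemma 5.* (a) The $k$th term of the SMSE is $(1-\mathbb Ee_k^2)/4$. Since $Y^n$ is uniform, the chain rule gives $I(B;Y^n)=\sum_k\mathbb E\phi(e_k)$. Also $I(B;Y^n)=\ln2-\phi(m_0)-H(B|Y^n)$. These identities give (a).

(b) We have $\mathbb P[Y_k=y,B=\sigma|Y^{k-1}]=\frac14(1+\sigma m_{k-1}+\sigma yd_k)$, which gives the formula for $e_k$. Averaging over $B$ gives its moments.

(c) For $G_\alpha$, this is the channel lemma of [1]; we give a proof that covers all three quantities. Pass $Y^n$ through a further channel with correlation $\lambda\in(0,1]$, obtaining $\tilde Y^n$. Then
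$$\tilde e_k=\lambda\,\mathbb E[e_k|\tilde Y^{k-1},B].$$
Each of $t^2$, $\phi$ and $\psi$ is convex and, by (B1), satisfies $q(\lambda t)\le\lambda^2q(t)$. Apply Jensen's inequality.

(d) Realize $B$ as $\operatorname{sgn}(f(X^n)-\Theta)$, with $\Theta$ independent and uniform on $[-1,1]$. Revealing $\Theta$ to the predictor cannot increase the mean squared error. Hence some fixed value of $\Theta$ does at least as well as $f$. ∎

*Proof of Lemma 6.* Let $\underline v:=\frac23(1-m^2)$ and $\overline v:=\frac{32}3\sqrt{1-m^2}$. From $\frac16\le a(m)(1-m^2)^3\le\frac23$, we get
$$-\underline v''\le4\sqrt{a\underline v},\qquad-\overline v''\ge4\sqrt{a\overline v}.$$
Let $K(m,t):=\frac12(1-\max\{m,t\})(1+\min\{m,t\})$ be the Green function of the interval, and define
$$\mathcal Tz(m):=4\int_{-1}^1K(m,t)\sqrt{a(t)z(t)}\,dt .$$
This operator preserves order and evenness, and $\underline v\le\mathcal T\underline v\le\mathcal T\overline v\le\overline v$. For $0\le z\le\overline v$, the integrand is at most $C(1-t^2)^{-1/4}$. The iterates $\mathcal T^i\underline v$ therefore increase to a continuous fixed point between $\underline v$ and $\overline v$. This fixed point solves (3). ∎

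### B. Noisy case

*Proof of Lemma 7.* Assume that $\mathsf b$ is nonconstant, and condition on $Y^n=y$. The variables $Z_k:=\mathbb 1\{X_k\ne y_k\}$ are independent Bernoulli$(\alpha)$. Let $\sigma(y)$ be a most likely value of $B$. Put $\mathcal E:=\{B\ne\sigma(y)\}$ and $q:=\mathbb P[\mathcal E|y]\in(0,\frac12]$.

Let $g:=T_\rho\mathsf b$, and let $\partial_kg$ be half the difference between its values at $y_k=1$ and $y_k=-1$. Writing $\mathsf b$ as an affine function of $x_k$ gives the standard covariance formula (compare [11])
$$\partial_kg(y)=\frac\rho{1-\rho^2}\,\mathbb E[(X_k-\rho y_k)B|y]=\frac{\rho\,\sigma(y)y_k}{\alpha(1-\alpha)}\,\mathbb E[(Z_k-\alpha)\mathbb 1_{\mathcal E}|y].\tag{20}$$
The second equality uses $X_k-\rho y_k=-2y_k(Z_k-\alpha)$ and $B=\sigma(y)(1-2\cdot\mathbb 1_{\mathcal E})$.

Set $t_k:=\tau(d_k)\mathbb 1_{\mathcal A_k}$, which is a function of $y^{k-1}$. By the definition of $\mathcal A_k$, we have $\alpha\sum_k\chi(t_k)\le\frac12$ for every $y$. Define
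$$L:=\sum_kt_k\operatorname{sgn}(d_k)\,\sigma(y)y_k\,(Z_k-\alpha).$$
For real $t$,
$$\ln\mathbb Ee^{t(Z_k-\alpha)}=\ln(1+\alpha(e^t-1))-\alpha t\le\alpha\chi(|t|).$$
Hence $\mathbb E[e^L|y]\le e^{1/2}$. Jensen's inequality, applied conditionally on $\mathcal E$, gives
$$\mathbb E[L\mathbb 1_{\mathcal E}|y]\le q\ln\frac{e^{1/2}}q=q\ln\frac1q+\frac q2\le H(B|Y^n=y).$$
The last step uses $(1-q)\ln\frac1{1-q}\ge q(1-q)\ge q/2$.

Now average over $y$, using (20) and $\mathbb E[\partial_kg(Y^n)|Y^{k-1}]=d_k$. The result is
$$\frac{\alpha(1-\alpha)}\rho\sum_k\mathbb E[t_k|d_k|]\le H(B|Y^n).$$
Since $1-\alpha\ge\rho$, the first assertion follows.

For the second, let $V:=\sum_kd_k^2$. We have $\mathbb E[\sum_{j\ge k}d_j^2|Y^{k-1}]\le1$, and so
$$\mathbb EV^2\le2\sum_k\mathbb E\Big[d_k^2\sum_{j\ge k}d_j^2\Big]\le2 .$$
The sum in question is at most $\mathbb E[V\mathbb 1\{V>1/(2\eta)\}]\le2\eta\,\mathbb EV^2\le4\eta$. ∎

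*Proof of Lemma 8.* Products of maps denote composition. With $d=\epsilon s(m)$, concavity of $s$ gives
$$A_+A_-(m)-A_-A_+(m)=\epsilon[s(m-d)+s(m+d)-2s(m)]\le0 .$$
Thus $A_+A_-\le A_-A_+$. Put $D:=A_-^{-1}A_+$, so that $A_+=A_-D$ and $m\le D(m)\le m+2\epsilon$.

Composing $A_+A_-\le A_-A_+$ with $A_-^{-1}$ on the left gives $DA_-\le A_+=A_-D$. Composing this with $A_-^{-1}$ on the right gives $D\le A_+A_-^{-1}$, and hence $DA_+\le A_+D$. In short,
$$DA_\pm\le A_\pm D.\tag{21}$$

Write $u_N(x;\theta)$ for the final value of the recursion started at $\theta$. Changing one coordinate of $x$ from $-1$ to $1$ inserts a factor $D$ into the composition. By (21), moving this factor to the start can only increase the result. So the new value is at most $u_N(x;D(\theta))$. Changing a coordinate from $1$ to $-1$ can only decrease the value.

Apply this twice, and use the symmetry $u_N(-x;-\theta)=-u_N(x;\theta)$. For every $x'$ within Hamming distance two of $x$, we obtain
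$$u_N(x;-4\epsilon)\le u_N(x';0)\le u_N(x;4\epsilon).$$
If $x\in\mathcal S$, this interval contains both $0$ and $u_N(x;0)$, so its length is at least $|u_N(x;0)|$. Its expected length is $8\epsilon$, by the martingale property. Thus $\mathbb E[|u_N|\mathbb 1_{\mathcal S}]\le8\epsilon$, which implies the claim. ∎

*Proof of Lemma 9.* Consider the odd Boolean function $F(x_0,x):=x_0\mathsf b(x_0x)$. Its level-one coefficients are $\mu,\hat{\mathsf b}(1),\dots,\hat{\mathsf b}(n)$. Let $\gamma\le0.7$ be their largest absolute value, and suppose that $W>64/81$.

Assume first that $\gamma^2\le W/4$. Let $\ell=\sum_ic_ix_i$ be the linear part of $F$ divided by $\sqrt W$, and put $\kappa_p:=\sum_ic_i^p$. Then
$$\mathbb E\ell^2=1,\qquad\mathbb E\ell^4=3-2\kappa_4,\qquad\mathbb E\ell^6=15-30\kappa_4+16\kappa_6,\qquad\kappa_6\le\kappa_4/4 .$$
For $t\ge0$,
$$t^6-13t^4+\tfrac{223}3t^2+\tfrac{800}{27}-90t=\big(t^2-3t+\tfrac53\big)^2\big(t^2+6t+\tfrac{32}3\big)\ge0 .$$
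Taking $t=|\ell|$ gives $90\,\mathbb E|\ell|\le80-4\kappa_4+16\kappa_6\le80$. Hence $\sqrt W=\mathbb E[F\ell]\le8/9$, a contradiction.

Otherwise $\gamma>4/9$. Fix the corresponding coordinate so that the restriction $F'$ has mean $\gamma$. Because $F$ is odd, the other level-one coefficients are unchanged. The linear part $L$ of $F'$ therefore satisfies $\|L\|_2^2=W-\gamma^2$. The event $\{F'=-1\}$ has probability $(1-\gamma)/2$, and $L$ is symmetrically distributed. By Cauchy–Schwarz,
$$\|L\|_2^2=-2\,\mathbb E[L\mathbb 1\{F'=-1\}]\le2\sqrt{\frac{1-\gamma}2}\cdot\frac{\|L\|_2}{\sqrt2}.$$
Thus $W\le1-\gamma+\gamma^2\le0.79<64/81$, again a contradiction. ∎

## Appendix B: Useful Results

**(B1)** For $|t|\le1$, we have $\phi(t)=\sum_{j\ge1}\frac{t^{2j}}{2j(2j-1)}$. Consequently $t^2/2\le\phi(t)\le t^2\ln2$ and $h(t)\ge(1-t^2)\ln2$. The function $\psi$ is convex, with $t^4/6\le\psi(t)\le(1+O(t^2))\,t^4/6$.

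**(B2)** If $F'$ is Lipschitz on $[m-d,m+d]$, then
$$\frac{F(m+d)+F(m-d)}2-F(m)=\frac12\int_{-d}^d(d-|t|)F''(m+t)\,dt .$$
The kernel is symmetric and has total mass $d^2/2$. The right side is therefore at least $d^2F''(m)/2$ if $F''$ is convex. It equals $d^2F''(m)/2+O(d^3)$ if $F''$ is Lipschitz.

**(B3)** ([12, Chapters 1–2].) Write $\hat{\mathsf b}(S):=\mathbb E[\mathsf b(X^n)\prod_{k\in S}X_k]$. The function $T_\rho\mathsf b(y):=\mathbb E[\mathsf b(X^n)|Y^n=y]$ has Fourier coefficients $\rho^{|S|}\hat{\mathsf b}(S)$. Let $\operatorname{Inf}_k(\mathsf b)$ be the probability that flipping $X_k$ changes $\mathsf b$. Then $\operatorname{Inf}_k(\mathsf b)\ge|\hat{\mathsf b}(k)|$, and $\operatorname{Inf}_k(\mathsf b)=\hat{\mathsf b}(k)$ if $\mathsf b$ is monotone. Applying the channel one coordinate at a time gives
$$\mathbb P[\mathsf b(X^n)\ne\mathsf b(Y^n)]\le\alpha\sum_k\operatorname{Inf}_k(\mathsf b).$$

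## References

[1] N. Weinberger and O. Shayevitz, "On the optimal Boolean function for prediction under quadratic loss," *IEEE Trans. Inf. Theory*, 2017; arXiv:1607.02381.

[2] T. A. Courtade and G. R. Kumar, "Which Boolean functions maximize mutual information on noisy inputs?" *IEEE Trans. Inf. Theory*, vol. 60, no. 8, pp. 4515–4525, 2014.

[3] V. K. Ky and T. Tran, "Dictators are most informative," arXiv:2609.24184, 2026.

[4] Z. Chen, A. Gohari, A. Javanmard, H. Lin, V. Mirrokni, C. Nair, and D. P. Woodruff, "A proof of the most informative Boolean function conjecture," arXiv:2609.24931, 2026.

[5] H. Mahdavifar and A. Beirami, "The most informative bit and beyond: A proof of the Courtade–Kumar conjecture and multibit extensions," arXiv:2609.26444, 2026.

[6] V. K. Ky and T. Tran, "Stability of the Courtade–Kumar inequality," arXiv:2609.31797, 2026.

[7] L. Yu, "On the Φ-stability and related conjectures," *Probab. Theory Related Fields*, 2023.

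[8] L. Yu, "Local optimality of dictator functions with applications to Courtade–Kumar and Li–Médard conjectures," 2026.

[9] O. Ordentlich and O. Shayevitz, "Minimum MS. E. Gerber's lemma," arXiv:1506.00253, 2015.

[10] J. Backhoff-Veraguas and X. Zhang, "Specific Wasserstein divergence between continuous martingales," arXiv:2404.19672, 2024.

[11] P. Ivanisvili, R. van Handel, and A. Volberg, "Rademacher type and Enflo type coincide," *Ann. of Math.*, vol. 192, 2020.

[12] R. O'Donnell, *Analysis of Boolean Functions*. Cambridge University Press, 2014.
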